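\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Her}{\mathbb H}
\newcommand{\Hils}{\mathcal H}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Breg}{B_{\mathrm{reg}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\braket}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

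\begin{document}
\title[Supporting subalgebras beyond aperiodicity]{Supporting subalgebras beyond aperiodicity: pseudo-expectations and pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the support and pure infiniteness criteria of Kwa\'sniewski and Meyer to a class of $\Cst$-inclusions that contains all aperiodic inclusions and all regular inclusions of antiliminal algebras. For these inclusions, detecting ideals is equivalent to supporting positive elements. We also prove that a regular inclusion is aperiodic exactly when its pseudo-expectation is unique, and that this holds if the subalgebra detects ideals in all intermediate algebras. Without regularity, a unique and faithful pseudo-expectation implies neither aperiodicity nor the support and pure infiniteness criteria. This answers questions of Zarikian and of Kwa\'sniewski and Meyer.
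\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Simplicity and pure infiniteness of a crossed product~$B$ are usually deduced from two properties of its coefficient algebra~$A$. One says that $A$ \emph{detects ideals} in~$B$ if every non-zero ideal of~$B$ meets~$A$ non-trivially. One says that $A$ \emph{supports}~$B$ if every non-zero $b\in B^+$ dominates a non-zero $a\in A^+$ in the Cuntz preorder, written $a\precsim b$. The second property implies the first. Since Kishimoto's work~\cite{Kis}, it has been derived from outerness conditions on the action.

Kwa\'sniewski and Meyer~\cite{KM21} turned these conditions into a property of a $\Cst$-inclusion $A\subseteq B$, called \emph{aperiodicity}. Their main result is \cite[Theorems 1 and~5.28]{KM21}, and its strongest form so far is \cite[Theorem~3.6]{KM22}. It says that an aperiodic inclusion has a unique pseudo-expectation~$E$, and that every $b\in B^+$ outside the largest ideal $\mathcal N_E\subseteq\ker E$ dominates a non-zero element of~$A^+$. So $A$ supports $B/\mathcal N_E$. If $B$ is simple, then its pure infiniteness may be tested on~$A^+$.

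Aperiodicity does two jobs here. It decides which ideals meet~$A$, and it turns membership in an ideal into Cuntz domination. The purpose of this article is to show that the second job needs far less. Let $\Breg$ be the closed linear span of the normalisers of~$A$ in~$B$. We call $A\subseteq B$ \emph{locally regular} if the $A$-bimodule $B/\Breg$ is aperiodic. Aperiodic inclusions are locally regular. So are regular inclusions, such as those of~$A$ in full, reduced and essential crossed products for arbitrary inverse semigroup actions.

\begin{main}\label{the:support}
Let $A\subseteq B$ be locally regular and let $K$ be the largest liminal ideal of~$A$. Assume that $K=0$ or that $K\subseteq KBK$ is aperiodic. Then
\begin{enumerate}
\item an element $b\in B^+$ satisfies $a\precsim b$ for some $a\in A^+\setminus\{0\}$ if and only if the ideal generated by~$b$ meets~$A$ non-trivially;
\item $A$ supports every quotient of~$B$ in which it embeds and detects ideals;
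\item for simple~$B$, pure infiniteness of~$B$ is equivalent to all non-zero elements of~$A^+$ being infinite in~$B$.
\end{enumerate}
\end{main}

Every aperiodic inclusion satisfies the hypotheses, and then the condition in~(1) means $b\notin\mathcal N_E$. For an action on an antiliminal algebra, the theorem needs no outerness, no expectation and no separability. The antiliminal algebras are exactly those for which (2) holds for all regular inclusions (Corollary~\ref{cor:sharp}). For a regular inclusion in a simple algebra, (3) holds as soon as $A$ is not liminal. It also holds for all simple reduced crossed products of countable linear groups acting on infinite compact spaces (Theorem~\ref{the:simple} and Corollary~\ref{cor:linear}). We do not know whether it holds for all simple essential crossed products with liminal~$A$.

For the first job, a unique pseudo-expectation is enough. So the best possible version of the Kwa\'sniewski--Meyer Theorem would assume nothing else. Whether this assumption is equivalent to aperiodicity is asked in \cite[Remark~7.5]{KM22} and again in~\cite{Z26}. The next two theorems settle both matters.

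\begin{main}\label{the:converse}
For a $\Cst$-inclusion $A\subseteq B$, the following are equivalent:
\begin{enumerate}
\item it is aperiodic;
\item it is locally regular and has a unique pseudo-expectation;
\item it is locally regular, and each intermediate $\Cst$-algebra has a largest ideal that meets~$A$ trivially.
\end{enumerate}
\end{main}

In particular, a regular inclusion has a unique pseudo-expectation if $A$ detects ideals in all intermediate algebras. This answers \cite[Question~3.2.1]{Z24}, the regular case of a question of Pitts and Zarikian \cite[Section~7.1, Q6]{PZ}. It was known for twisted crossed products~\cite{Z24}. Kwa\'sniewski and Meyer~\cite{KM26} recently proved it when $A$ is simple or the inclusion is topologically graded. For reduced crossed products by groups, the equivalence of (1) and~(2) goes back to Zarikian~\cite{Z19}; see~\cite{KM22} for inverse semigroup actions on separable or Type~I algebras.

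\begin{main}\label{the:example}
There is a unital inclusion $A\subseteq B$ of separable $\Cst$-algebras such that
\begin{enumerate}
\item it has a unique pseudo-expectation, which is a faithful conditional expectation onto~$A$;
\item all intermediate $\Cst$-algebras, including $A$ and~$B$, are simple;
\item some non-zero projection in~$B$ dominates no non-zero element of~$A^+$; hence the inclusion is not aperiodic.
\end{enumerate}
We may take $A$ to be a UHF algebra and $B$ an AH algebra. We may also take $A\cong\mathcal O_2$, and then $B$ is not purely infinite although $A$ is.
\end{main}

So local regularity cannot be dropped from Theorems \ref{the:support} and~\ref{the:converse}. It is noted in~\cite{KM26} that a copy of~$\mathcal O_\infty$ does not support R\o rdam's simple algebra with a finite and an infinite projection~\cite{R03}. What is new in Theorem~\ref{the:example} is that this can happen together with (1) and~(2). Its proof uses the Euler class technique of Villadsen~\cite{Vil} and R\o rdam~\cite{R03}.

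Section~\ref{sec:prelim} describes how elements of~$B$, and normalisers in particular, look at a pure state of~$A$. Section~\ref{sec:support} proves Theorem~\ref{the:support} and treats simple crossed products. Section~\ref{sec:converse} proves Theorem~\ref{the:converse}, and Section~\ref{sec:example} builds the inclusions in Theorem~\ref{the:example}.

\section{Preliminaries on pure states and normalisers}\label{sec:prelim}

We first list the definitions and results that we borrow. Then we compress elements of~$B$ by minimal projections in the bidual of~$A$. Throughout, $A\ne0$, ideals are closed and two-sided, and $\tilde B$ is the unitisation of~$B$.

\subsection{Aperiodic and regular inclusions}

Write $\Her(A)$ for the set of non-zero hereditary $\Cst$-subalgebras of~$A$, and $D^+_1$ for the set of positive elements of norm one in~$D$.

\begin{definition}[\cite{KM21}]
An element~$x$ of a normed $A$-bimodule satisfies \emph{Kishimoto's condition} if $\inf_{h\in D^+_1}\norm{hxh}=0$ for all $D\in\Her(A)$. The bimodule is \emph{aperiodic} if all its elements do. An inclusion $A\subseteq B$ is \emph{aperiodic} if $B/A$ is.
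\end{definition}

A \emph{normaliser} is an element $n\in B$ with $nAn^*\subseteq A$ and $n^*An\subseteq A$. The normalisers are closed under products and adjoints, so $\Breg$ is a $\Cst$-algebra containing~$A$. A non-degenerate inclusion is \emph{regular} if $\Breg=B$. A \emph{pseudo-expectation} is a completely positive contraction from~$B$ to the injective envelope~$I(A)$ that fixes~$A$. It is an $A$-bimodule map. We use the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The elements that satisfy Kishimoto's condition form a closed subspace. Quotients and extensions of aperiodic bimodules are aperiodic \cite[Lemmas 5.11 and~5.12]{KM21}.
\item If $A\subseteq B$ is aperiodic, then so are $A\subseteq C$ for intermediate~$C$ and $K\subseteq KBK$ for ideals $K\subseteq A$ \cite[Proposition~5.15]{KM21}.
\item A simple~$B$ is purely infinite exactly when $A$ supports~$B$ and all non-zero elements of~$A^+$ are infinite in~$B$ \cite[Proposition~5.26]{KM21}.
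\item An aperiodic inclusion has a unique pseudo-expectation \cite[Theorem~3.6]{KM22}.
\end{enumerate}

\subsection{Compression to a pure state}

We view the bidual~$A''$ as a subalgebra of~$B''$. For $D\in\Her(A)$, let $q_D\in A''$ be its open projection. Let $P(D)$ be the set of minimal projections of~$A''$ below~$q_D$; these are the supports of the pure states of~$D$. For $p\in P(A)$, let $\Hils_p=A''p$, with the inner product given by $\xi^*\eta=\braket\xi\eta p$. Left multiplication is an irreducible representation~$\pi_p$ of~$A$ on~$\Hils_p$, and all irreducible representations arise in this way. Kadison's Transitivity Theorem gives $\Hils_p=Ap$.

To \emph{shrink}~$D$ means to replace it by an element of~$\Her(D)$. Let $h\in D^+_1$ and $0<\delta<1$. The hereditary subalgebra~$D'$ generated by $(h-1+\delta)_+$ is non-zero, and $\norm{q_{D'}-hq_{D'}}\le\delta$. Therefore,
\begin{equation}\label{eq:shrink}
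\norm{q_{D'}(x-y)q_{D'}}\le\norm{hxh-y}+2\delta\norm x\qquad\text{for all }x,y\in\tilde B.
\end{equation}
The next lemma is a form of the excision theorem of Akemann, Anderson and Pedersen~\cite{AAP}. Excision is also applied to aperiodicity in~\cite{KM22}.

\begin{lemma}\label{lem:excision}
Let $D\in\Her(A)$, $p\in P(D)$, $x\in\tilde B$ and $t>\norm{pxp}$. There are $h\in D^+_1$ with $\norm{hxh}<t$ and $D'\in\Her(D)$ with $\norm{q_{D'}xq_{D'}}<t$.
\end{lemma}

\begin{proof}
Transitivity gives $d\in D^+_1$ with $dp=p$. Let $(v_\lambda)$ be an increasing approximate unit for $\{a\in D: ap=pa=0\}$. It converges to $q_D-p$ because $p$ is the support of a pure state. So the elements $e_\lambda=d(1-v_\lambda)d\in D^+_1$ decrease to~$p$, and $e_\lambda p=p$. For fixed~$\mu$, the net $(1-e_\mu)e_\lambda(1-e_\mu)$ in~$A$ decreases to~$0$ in~$A''$. By Dini's Theorem on the quasi-state space, it converges in norm. Thus $\lim_\lambda\norm{(1-e_\mu)e_\lambda}=0$.

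Suppose $\norm{e_\lambda xe_\lambda}\ge t$ for all~$\lambda$. Choose functionals~$\omega_\lambda$ on~$\tilde B$ of norm one with $\omega_\lambda(e_\lambda xe_\lambda)\ge t$. Let $\omega$ be a weak$^*$ cluster point of the functionals $\omega_\lambda(e_\lambda\cdot e_\lambda)$. Then $\omega(e_\mu xe_\mu)=\omega(x)\ge t$ for all~$\mu$. Hence $\omega(pxp)\ge t$, which is impossible. This gives~$h$, and \eqref{eq:shrink} gives~$D'$.
\end{proof}

\begin{lemma}\label{lem:invertible}
Let $b\in B^+$, $y\in B$ and $p\in P(A)$. If $py^*byp\ge\delta p$ for some $\delta>0$, then $a\precsim b$ for some $a\in A^+\setminus\{0\}$.
\end{lemma}

\begin{proof}
We may assume that $c=y^*by$ is a contraction. Then $\norm{p(1-c)p}\le1-\delta$. Lemma~\ref{lem:excision} gives $D\in\Her(A)$ with $q_Dcq_D\ge(\delta/2)q_D$. Every $a\in D^+$ satisfies $(\delta/2)a^2\le aca$ and hence $a\precsim c\precsim b$.
\end{proof}

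\subsection{Normalisers in an irreducible representation}

A normaliser either does not connect an irreducible representation to itself, or it acts there as an elementary tensor. This is an elementwise version of the dual action in \cite[Section~2.3]{KM21}.

\begin{lemma}\label{lem:normaliser}
Let $n$ be a normaliser and $p\in P(A)$. Unless $\xi^*n\eta=0$ for all $\xi,\eta\in\Hils_p$, there are a unitary $u\in pB''p$ and a bounded operator~$T$ on~$\Hils_p$ with
\[
n\xi=(T\xi)u,\qquad n^*\xi=(T^*\xi)u^*,\qquad \xi^*n\eta=\braket\xi{T\eta}u
\]
for all $\xi,\eta\in\Hils_p$.
\end{lemma}

\begin{proof}
By weak continuity, $nA''n^*$ and $n^*A''n$ are contained in~$A''$. Let $v=\xi_0^*n\eta_0\ne0$ with $\xi_0,\eta_0\in\Hils_p$. Then $v^*v$ and $vv^*$ lie in $pA''p=\C p$. So $u=v/\norm v$ is unitary in $pB''p$. For $\xi\in\Hils_p$, the elements
\[
n\xi v^*=(n\xi\eta_0^*n^*)\xi_0,\qquad n^*\xi v=(n^*\xi\xi_0^*n)\eta_0
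\]
belong to~$\Hils_p$. Thus $T\xi=n\xi u^*$ and $T'\xi=n^*\xi u$ are bounded operators on~$\Hils_p$. Finally, $\braket\xi{T\eta}u=\xi^*n\eta=\braket{T'\xi}\eta u$, so that $T'=T^*$.
\end{proof}

\begin{corollary}\label{cor:compact}
Let $c\in\Breg$ and let $(\eta_k)_{k\in\N}$ be orthonormal in~$\Hils_p$. The set $\{\eta_k^*c\eta_k:k\in\N\}$ is totally bounded, and $\lim_{l\to\infty}\norm{\eta_k^*c\eta_l}=0$ for each~$k$.
\end{corollary}

\begin{proof}
Both claims hold for normalisers by Lemma~\ref{lem:normaliser}. They pass to linear combinations and norm limits.
\end{proof}

\section{Supporting subalgebras without aperiodicity}\label{sec:support}

If the ideal generated by~$b$ meets~$A$, then a finite sum of compressions of~$b$ is bounded below on a hereditary subalgebra of~$A$. We are going to merge these compressions into a single one, by putting them on different vectors in one irreducible representation.

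\subsection{From ideals to the Cuntz preorder}

\begin{lemma}\label{lem:sum}
Let $a\in A^+$ belong to the ideal generated by $b\in B^+$, and let $0<\delta<\norm a$. Let $D\in\Her(A)$ be generated by $(a-\delta)_+$. There are $y_1,\dots,y_r\in B$ such that the elements $c_{ij}=y_i^*by_j$ satisfy
\begin{equation}\label{eq:sum}
\sum_{i=1}^r q_Dc_{ii}q_D\ge q_D.
\end{equation}
This remains true when $D$ is shrunk.
\end{lemma}

\begin{proof}
Approximate $a^{1/2}$ by a sum $z=\sum_i x_ib^{1/2}y_i$ with $x_i,y_i\in B$ so that $\norm{z^*z-a}<\delta/2$. Then $q_Dz^*zq_D\ge(\delta/2)q_D$. Since $z^*z\le\norm{\sum_i x_ix_i^*}\sum_i y_i^*by_i$, it remains to rescale the~$y_i$.
\end{proof}

\begin{proposition}\label{pro:merge}
Let $b\in B^+$, $c_{ij}=y_i^*by_j$ and $D\in\Her(A)$ satisfy~\eqref{eq:sum}. Let $\eps=1/(6r^2)$. Assume that there are $c'_{ij}\in\Breg$ with $\norm{q_D(c_{ij}-c'_{ij})q_D}<\eps$, and that $q_D\Hils_p$ has infinite dimension for some $p\in P(A)$. Then $a\precsim b$ for some $a\in A^+\setminus\{0\}$.
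\end{proposition}

\begin{proof}
Take an orthonormal sequence $(\eta_k)$ in $q_D\Hils_p$. By Corollary~\ref{cor:compact}, we may pass to a subsequence with $\norm{\eta_k^*c'_{ii}\eta_k-\eta_l^*c'_{ii}\eta_l}<\eps$ for all $i,k,l$. Applying the corollary to the $c'_{ij}$ and their adjoints, we successively choose terms $\xi_1,\dots,\xi_r$ of it with $\norm{\xi_i^*c'_{ij}\xi_j}<\eps$ for $i\ne j$. Since $q_D\xi_i=\xi_i$, we get
\[
\norm{\xi_i^*c_{ii}\xi_i-\xi_1^*c_{ii}\xi_1}<3\eps,\qquad
\norm{\xi_i^*c_{ij}\xi_j}<2\eps\quad\text{for }i\ne j.
\]
Write $\xi_i=x_ip$ with $x_i\in A$ and let $y=\sum_iy_ix_i$. Then
\[
py^*byp=\sum_{i,j}\xi_i^*c_{ij}\xi_j\ge\sum_i\xi_1^*c_{ii}\xi_1-3r^2\eps p\ge p/2.
\]
Now use Lemma~\ref{lem:invertible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:support}]
If $a\precsim b$, then $a$ lies in the ideal generated by~$b$. Conversely, let this ideal meet~$A$ non-trivially. Lemma~\ref{lem:sum} gives $c_{ij}$ and~$D$ satisfying~\eqref{eq:sum}. Using local regularity and~\eqref{eq:shrink}, we shrink~$D$ once for each pair $(i,j)$ to get elements $c'_{ij}\in\Breg$ as in Proposition~\ref{pro:merge}. That proposition applies if some $q_D\Hils_p$ has infinite dimension.

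Otherwise, $D$ acts by finite-rank operators in every irreducible representation of~$A$. So $D\subseteq K$, and $K\subseteq KBK$ is aperiodic. After shrinking~$D$, functional calculus gives $e\in K^+$ with $eq_D=q_D$. We apply Kishimoto's condition to the classes of the elements $ec_{ii}e$ in $KBK/K$ and shrink~$D$ by~\eqref{eq:shrink}. This gives $a_i\in K$ with $\norm{q_D(c_{ii}-a_i)q_D}<1/(4r)$, which we may take self-adjoint. Let $p\in P(D)$ and write $pa_ip=t_ip$. Then $\sum_it_i\ge3/4$ by~\eqref{eq:sum}. So $t_i\ge3/(4r)$ for some~$i$, and then $pc_{ii}p\ge p/(2r)$. Lemma~\ref{lem:invertible} finishes the proof of~(1).

Let $J\subseteq B$ be an ideal with $J\cap A=0$. The quotient map is contractive and preserves normalisers. So $A\subseteq B/J$ inherits the hypotheses, and (1) for this inclusion gives~(2). Finally, (2) and (F3) imply~(3).
\end{proof}

\begin{corollary}\label{cor:sharp}
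A $\Cst$-algebra~$A$ is antiliminal if and only if it supports~$B$ for every regular inclusion $A\subseteq B$ in which it detects ideals.
\end{corollary}

\begin{proof}
Antiliminal means $K=0$, and then Theorem~\ref{the:support} applies. If $A$ is not antiliminal, then some non-zero $d\in A^+$ has rank at most one in all irreducible representations~$\pi$ (see \cite[Section~6.1]{Ped}). The inclusion $A\otimes1\subseteq A\otimes\Mat_2$ detects ideals. It is regular because $\Mat_2$ is spanned by unitaries. If $a\otimes1\precsim d\otimes e_{11}$, then $2\operatorname{rank}\pi(a)\le1$ for all~$\pi$, so that $a=0$.
\end{proof}

\subsection{Simple crossed products}

For $p\in P(A)$, let $B_p\subseteq pB''p$ be the $\Cst$-algebra generated by $pBp$. Its unit is~$p$. For commutative~$A$, such \emph{isotropy algebras} are studied by Exel and Pitts~\cite{EP}. Recall that a Cuntz semigroup is \emph{almost unperforated} if $(r+1)s\le rt$ for some $r\in\N$ implies $s\le t$.

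\begin{theorem}\label{the:simple}
Let $A\subseteq B$ be regular and let $B$ be simple. Assume one of the following:
\begin{enumerate}
\item $A$ is not liminal;
\item all $D\in\Her(A)$ have infinite dimension, and the Cuntz semigroup of~$B_p$ is almost unperforated for some $p\in P(A)$.
\end{enumerate}
Then $A$ supports~$B$. Hence $B$ is purely infinite exactly when all non-zero elements of~$A^+$ are infinite in~$B$.
\end{theorem}

\begin{proof}
By (F3), it suffices to prove the first claim. Let $b\in B^+\setminus\{0\}$. In case~(1), some $\pi_p(a)$ with $a\in A^+$ is not compact. Then $\pi_p((a-\delta)_+)$ has infinite rank for some $\delta>0$. So Lemma~\ref{lem:sum} and Proposition~\ref{pro:merge} apply with $c'_{ij}=c_{ij}$.

Assume~(2). We first check that the norm closure~$\mathcal F$ of~$Bp$ is a right $B_p$-module. Let $n$ be a normaliser with $pnp\ne0$. In the notation of Lemma~\ref{lem:normaliser}, there is $a\in A$ with $a(Tp)=p$. Then $u=anp$, so that $pnp\in Bp$. Thus $pBp\subseteq\mathcal F$, and $\mathcal FB_p\subseteq\mathcal F$ follows.

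Choose $c_{ij}=y_i^*by_j$ and~$D$ as in~\eqref{eq:sum}, and a sequence of orthogonal non-zero elements $d_k\in D^+$. Simplicity gives $d_kBp\ne0$. So $d_kn_kp\ne0$ for some normaliser~$n_k$. A scalar multiple~$v_k$ of this element satisfies $v_k^*v_k=p$ and $v_k^*A''v_k\subseteq\C p$. The projections $v_kv_k^*\in A''$ are orthogonal and lie below~$q_D$. For a normaliser~$n$, it follows that
\[
\sum_l\norm{v_k^*nv_l}^2p=\sum_lv_k^*nv_lv_l^*n^*v_k\le\norm n^2p.
\]
Hence $\lim_l\norm{v_k^*cv_l}=0$ for all $c\in B$ and all~$k$.

Let $Z$ be the positive matrix over~$B_p$ with entries $v_k^*c_{ij}v_l$, where $1\le k,l\le r+1$ and $1\le i,j\le r$. Let $Z_k=(v_k^*c_{ij}v_k)_{i,j}$ be its diagonal blocks, and let $\eps=1/(2r)$. Passing to a subsequence of $(v_k)$, we arrange $\norm{Z-\bigoplus_kZ_k}<\eps$. Then $\bigoplus_k(Z_k-\eps)_+\precsim Z$. By~\eqref{eq:sum}, the $r$ diagonal entries of $(Z_k-\eps)_+$ have sum at least~$p/2$. So $[p]\le r[(Z_k-\eps)_+]$ in the Cuntz semigroup of~$B_p$. Summing over~$k$ gives $(r+1)[p]\le r[Z]$. Thus $p\precsim Z$, and there is a column $x=(x_{ki})$ over~$B_p$ with $\norm{x^*Zx-p}<1/2$. Now $x^*Zx=\zeta^*b\zeta$ for $\zeta=\sum_{k,i}y_iv_kx_{ki}\in\mathcal F$. Approximating~$\zeta$ by~$yp$ with $y\in B$, we get $py^*byp\ge p/2$. Lemma~\ref{lem:invertible} applies.
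\end{proof}

For instance, a simple crossed product of a purely infinite $\Cst$-algebra by any inverse semigroup action is purely infinite. Case~(2) covers actions on spaces that are not topologically free.

\begin{corollary}\label{cor:linear}
Let a countable linear group~$\Gamma$ act on an infinite compact Hausdorff space~$X$. If $B=C(X)\rtimes_{\mathrm r}\Gamma$ is simple, then the conclusions of Theorem~\ref{the:simple} hold for $A=C(X)$.
\end{corollary}

\begin{proof}
The action is minimal, so $X$ has no isolated points. By Bray and Kennedy~\cite{BK}, simplicity of~$B$ and countability of~$\Gamma$ imply that $\Cst_{\mathrm r}(\Gamma_x)$ is simple for some stabiliser~$\Gamma_x$; see also~\cite{HK}. Let $p$ be the support of evaluation at~$x$. The canonical unitary~$u_g$ commutes with~$p$ if $g\in\Gamma_x$, and $pu_gp=0$ otherwise. So $B_p$ is a non-zero quotient of $\Cst_{\mathrm r}(\Gamma_x)$, hence isomorphic to it. If $\Gamma_x$ is trivial, then $B_p=\C$. Otherwise, $B_p$ is the simple reduced algebra of a non-trivial linear group. Such algebras are selfless by \cite[Theorem~1.1]{Vig}, and so they have strict comparison by~\cite{Rob}. In both cases, the Cuntz semigroup is almost unperforated.
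\end{proof}

\begin{remark}
The same proof would cover all countable groups if all simple reduced group $\Cst$-algebras had strict comparison. To our knowledge, this is open; compare the discussion in~\cite{Vig}.
\end{remark}

\section{Aperiodicity versus uniqueness of pseudo-expectations}\label{sec:converse}

Suppose that a normaliser violates Kishimoto's condition modulo~$A$. We are going to shrink to a hereditary subalgebra on which the operator~$T$ in Lemma~\ref{lem:normaliser} is almost scalar. Two distant points in the spectrum of~$u$ then give two incompatible ideals in an intermediate algebra.

\begin{proof}[Proof of Theorem~\ref{the:converse}]
Condition (1) implies~(2) by (F1) and~(F4). Assume (2), with pseudo-expectation~$E$. Let $J$ be an ideal in an intermediate algebra~$C$ with $J\cap A=0$. By injectivity of~$I(A)$, there is a pseudo-expectation on~$C/J$, and its lift to~$C$ extends to~$B$. The extension must be~$E$. So all such ideals lie in $\ker E$, and their closed sum meets~$A$ trivially. This is~(3).

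Now let $A\subseteq B$ be locally regular and not aperiodic. We show that (3) fails. By (F1), $\Breg/A$ is not aperiodic, and there is a normaliser~$n$ with $\norm n\le1$ such that the class of $x=\re n$ violates Kishimoto's condition. So there are $D\in\Her(A)$ and $\eps>0$ with $\norm{h(x-t)h}\ge\eps$ for all $h\in D^+_1$ and $t\in\mathbb R$. Lemma~\ref{lem:excision} gives $\norm{p(x-t)p}\ge\eps$ for all $p\in P(D)$. Let $M(p)$ and $m(p)$ be the largest and smallest points in the spectrum of $pxp$ in $pB''p$. Then $M(p)-m(p)\ge2\eps$ and $\norm{pnp}\ge\eps$ for $p\in P(D)$.

Choose $\delta>0$ with $\delta+\sqrt{8\delta}\le\eps/2$. Given $z\in\tilde B$, apply Lemma~\ref{lem:excision} to a projection in~$P(D)$ that almost minimises $\norm{pzp}$. This shrinks~$D$ so that
\begin{equation}\label{eq:stable}
\norm{q_Dzq_D}-\delta\le\norm{pzp}\le\norm{q_Dzq_D}\qquad\text{for all }p\in P(D).
\end{equation}
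Further shrinking preserves~\eqref{eq:stable}. So we may assume it for $z=n$, $z=1+x$ and $z=1-x$. Then $M$ and~$m$ vary by at most~$\delta$ on~$P(D)$. Hence there is $\beta\in\mathbb R$ with
\begin{equation}\label{eq:beta}
M(p)\ge\beta+\eps-\delta,\qquad m(p)\le\beta-\eps+\delta\qquad\text{for all }p\in P(D).
\end{equation}
Fix $d\in D^+_1$. Let $C$ be generated by $A$ and $dnd$, and let
\[
c^\pm=\tfrac\eps2d^2\mp d(x-\beta)d\in C.
\]
We claim that each irreducible representation $\pi=\pi_p$ of~$A$ extends to representations~$\pi^\pm$ of~$C$ on~$\Hils_p$ with $\pi^\pm(c^\pm)\le0$.

If $\pi(D)=0$, then $d$, $dnd$ and $dn^*d$ annihilate~$\Hils_p$. So left multiplication by~$C$ serves for both signs. Otherwise, we may take $p\in P(D)$. Lemma~\ref{lem:normaliser} gives $T$ and~$u$. The set
\[
W=\{\braket\xi{T\xi}:\xi\in q_D\Hils_p,\ \norm\xi=1\}
\]
is convex by the Toeplitz--Hausdorff Theorem. For such~$\xi$, we have $\xi\xi^*\in P(D)$ and $|\braket\xi{T\xi}|=\norm{\xi\xi^*n\xi\xi^*}$. Let $\rho=\norm{q_Dnq_D}\in[\eps,1]$. Then $\rho-\delta\le|w|\le\rho$ for all $w\in W$ by~\eqref{eq:stable}. Since $W$ contains midpoints,
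\[
|w-w'|^2=2|w|^2+2|w'|^2-|w+w'|^2\le4\rho^2-4(\rho-\delta)^2\le8\delta
\]
for $w,w'\in W$. We have $pxp=\re(w_0u)$ with $w_0=\braket p{Tp}\in W$. Choose $\mu^\pm$ in the spectrum of~$u$ with $\re(w_0\mu^+)=M(p)$ and $\re(w_0\mu^-)=m(p)$. By~\eqref{eq:beta},
\begin{equation}\label{eq:halfplane}
\pm\bigl(\re(w\mu^\pm)-\beta\bigr)\ge\eps/2\qquad\text{for all }w\in W.
\end{equation}
The closed span of $\Hils_p\cdot\Cst(u)$ is the Hilbert $\Cst(u)$-module $\Hils_p\otimes\Cst(u)$. Left multiplication by $a\in A$, $n$ and~$n^*$ acts on it as $\pi(a)\otimes1$, $T\otimes u$ and $T^*\otimes u^*$. Evaluating at~$\mu^\pm$ gives representations~$\pi^\pm$ of $\Cst(A,n)\supseteq C$ that extend~$\pi$ and map~$n$ to~$\mu^\pm T$. Since $d\Hils_p\subseteq q_D\Hils_p$, the claim follows from~\eqref{eq:halfplane}.

Let $J^\pm\subseteq C$ be the intersection of the kernels of all~$\pi^\pm$. Then $J^\pm\cap A=0$, and $J^\pm$ contains the positive part of~$c^\pm$. But
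\[
0\le\eps d^2=c^++c^-\le(c^+)_++(c^-)_+\in J^++J^-.
\]
So $J^++J^-$ contains $d^2\in A\setminus\{0\}$, and (3) fails.
\end{proof}

\begin{corollary}
Let $A\subseteq B$ be locally regular. If $A$ detects ideals in all intermediate $\Cst$-algebras, then the inclusion is aperiodic, its pseudo-expectation is unique, and $A$ supports all intermediate $\Cst$-algebras.
\end{corollary}

\begin{proof}
Theorem~\ref{the:converse} gives the first two claims. Then (F2) and Theorem~\ref{the:support} give the third.
\end{proof}

\section{Unique pseudo-expectations without aperiodicity}\label{sec:example}

We prove both versions of Theorem~\ref{the:example} at once. Let $R$ be $\C$ or~$\mathcal O_2$. The algebra~$B$ will be an inductive limit. Its connecting maps are close to sums of evaluations in a tracial sense, which forces uniqueness of the pseudo-expectation. They still preserve an Euler class obstruction.

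\subsection{Free products and Euler classes}

All manifolds below are closed and connected, and cohomology has rational coefficients. For a manifold~$X$, let $Q(X)$ be the full unital free product $R*C(X)$. A \emph{Cuntz family} consists of isometries $s_1,\dots,s_l\in R$, $l\ge1$, with $\sum_js_js_j^*=1$. Such a family and points $x_1,\dots,x_l\in X$ define a $^*$-homomorphism
\[
y\colon Q(X)\to R,\qquad y|_R=\mathrm{Id},\qquad y(f)=\sum_jf(x_j)s_js_j^*\quad\text{for }f\in C(X).
\]
We call~$y$ an \emph{evaluation}.

\begin{lemma}\label{lem:separate}
The evaluations separate the elements of~$Q(X)$.
\end{lemma}

\begin{proof}
This is clear for $R=\C$. Let $R=\mathcal O_2$ and let all evaluations vanish on~$z$. Fix a separable Hilbert space of infinite dimension. Let $\pi$ be an irreducible representation of~$R$ on it. Let $\rho(f)=\sum_{j=1}^lf(x_j)P_j$ with projections~$P_j$ of infinite rank and sum~$1$. Then $P_j=v\pi(s_js_j^*)v^*$ for a Cuntz family and a unitary~$v$. By Kaplansky's Density Theorem, $v$ is a $^*$-strong limit of operators $\pi(v_\lambda)$ with unitaries $v_\lambda\in R$. Each $(v_\lambda s_j)_j$ is a Cuntz family. So $\pi*\rho$ is a pointwise $^*$-strong limit of maps $\pi\circ y$ for evaluations~$y$. Thus $(\pi*\rho)(z)=0$.

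Now let $\pi'*\rho'$ be a faithful unital representation of~$Q(X)$ of infinite multiplicity on the same space. By the spectral theorem, $\rho'$ is a pointwise norm limit of representations~$\rho$ as above. By Voiculescu's Theorem, $\pi'$ is a pointwise norm limit of unitary conjugates of~$\pi$. Hence $(\pi'*\rho')(z)=0$, so that $z=0$.
\end{proof}

\begin{definition}
A projection in $\Mat_n\otimes Q(X)$ is \emph{obstructed} if it is Murray--von Neumann equivalent to a non-zero projection over~$C(X)$ whose vector bundle~$V$ has Euler class $e(V)\ne0$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
An obstructed projection~$p$ does not dominate the unit of~$Q(X)$.
\end{lemma}

\begin{proof}
We may assume $p\in\Mat_n\otimes C(X)$, with bundle~$V$. Suppose that a column~$v$ over~$Q(X)$ satisfies $v^*v=1$ and $pv=v$. Represent~$Q(X)$ on the Hilbert $C(X^\N)$-module $C(X^\N,\ell^2(\N))$. Here $R$ acts through a fixed unital representation on $\ell^2(\N)$, and $(f\zeta)(t)_j=f(t_j)\zeta(t)_j$ for $f\in C(X)$. Applying~$v$ to a constant unit vector gives a continuous unit section of $\bigoplus_{j\in\N}\mathrm{pr}_j^*V$. By compactness, its first $k$ components have no common zero for some~$k$. Fixing the remaining coordinates, we get a nowhere vanishing section of the bundle $V^{\times k}$ over~$X^k$. But $e(V^{\times k})=e(V)^{\otimes k}\ne0$ by the K\"unneth formula.
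\end{proof}

Let $\tr\colon\Mat_m\otimes Q\to Q$ be the normalised partial trace for a $\Cst$-algebra~$Q$. The norm $\norm z_2=\norm{\tr(z^*z)}^{1/2}$ satisfies
\begin{equation}\label{eq:two}
\norm z_2\le\norm z,\qquad\norm{z'z}_2\le\norm{z'}\norm z_2,\qquad\norm{z(1\otimes a)}_2\le\norm z_2\norm a.
\end{equation}
We identify $a\in R$ with $1\otimes a$, and we use the same symbol for a map and its matrix amplifications.

\begin{lemma}\label{lem:step}
Let $p\in\Mat_n\otimes Q(X)$ be obstructed and let $y$ be an evaluation. For all large~$m$, there are a manifold~$X^{(m)}$ and a $^*$-homomorphism $\psi_m\colon Q(X)\to\Mat_m\otimes Q(X^{(m)})$ fixing~$R$, such that $\psi_m(p)$ is obstructed and
\[
\lim_{m\to\infty}\norm{\psi_m(z)-y(z)}_2=0\qquad\text{for all }z\in Q(X).
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is a projection over~$C(X)$, with bundle~$V$ of rank~$r$ and $e(V)\ne0$. Let $m>r$. Let $F$ be the flag manifold of $r$-tuples $(\zeta_1,\dots,\zeta_r)$ of orthogonal rank-one projections in~$\Mat_m$, and let $\zeta_0=1-\sum_{i=1}^r\zeta_i$. We also view the~$\zeta_i$ as bundles over~$F$. Let $Y=F\times X^r$. For $x\in X$, define
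\[
\theta_x\colon C(X)\to\Mat_m\otimes C(Y),\qquad
\theta_x(f)(\zeta,t)=f(x)\zeta_0+\sum_{i=1}^rf(t_i)\zeta_i.
\]
The bundle of $\theta_x(p)$ is $V'=\zeta_0^{\oplus r}\oplus\bigoplus_{i=1}^r\zeta_i\otimes\mathrm{pr}_i^*V$. For a line bundle~$L$, we have $e(L\otimes V)=\sum_{k=0}^rc_1(L)^{r-k}c_k(V)$. So the K\"unneth component of $e(V')$ in $H^*(F)\otimes H^{2r^2}(X^r)$ is $e(\zeta_0)^r\otimes e(V)^{\otimes r}$. The bundle~$\zeta_0$ is pulled back from the universal quotient bundle on the Grassmannian of $r$-planes in~$\C^m$. The $r$th power of the Euler class of that bundle is the class of a point, by Pieri's formula. Pull-back to the flag bundle~$F$ is injective in cohomology. Hence $e(V')\ne0$.

Let $y$ be given by $(s_j,x_j)_{j=1}^l$ and put $X^{(m)}=Y^l$. Let $\theta_j$ and~$g_j$ be the pull-backs of $\theta_{x_j}$ and $1-\zeta_0$ from the $j$th factor. Define~$\psi_m$ as the identity on~$R$ and by
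\[
\psi_m(f)=\sum_js_j\theta_j(f)s_j^*\qquad\text{for }f\in C(X).
\]
Then $\psi_m(p)$ is equivalent to $\bigoplus_j\theta_j(p)$, whose bundle is $(V')^{\times l}$. So it is obstructed.

The projection $g=\sum_js_jg_js_j^*$ has $\tr(g)=r/m$. For $f\in C(X)$, we have $\psi_m(f)-y(f)=(\psi_m(f)-y(f))g$. Thus $\norm{\psi_m(f)-y(f)}_2\le2\norm f\sqrt{r/m}$. So the asserted limit holds on $C(X)$ and on~$R$. The elements for which it holds form a closed subalgebra, by~\eqref{eq:two} and the identity
\[
\psi_m(zz')-y(zz')=\psi_m(z)\bigl(\psi_m(z')-y(z')\bigr)+\bigl(\psi_m(z)-y(z)\bigr)y(z').
\]
Hence it holds on all of~$Q(X)$.
\end{proof}

\subsection{The inductive system}

We recursively choose integers~$n_k$, finite sets~$W_k$ and manifolds~$X_k$, and put
\[
B_k=\Mat_{n_k}\otimes C(W_k,Q(X_k)),\qquad A_k=\Mat_{n_k}\otimes R,\qquad Z_k=\Mat_{n_k}\otimes C(W_k).
\]
So $A_k$ and~$Z_k$ are subalgebras of~$B_k$. We also construct unital $^*$-homomorphisms $\varphi_k\colon B_k\to B_{k+1}$ and projections $p_k\in B_k$ such that $p_{k+1}=\varphi_k(p_k)$ and all values $p_k(w)$ are obstructed. To start, let $n_1=2$, let $W_1$ be a point, let $X_1=S^2$, and let $p_1$ be the Bott projection.

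Suppose that stage~$k$ has been reached. Fix a dense sequence in~$B_k^+$. Let $G_k\subseteq B_k^+$ be a finite set that contains the image of~$G_{k-1}$, if $k>1$, and the images of the first $k$ terms of the $k$ sequences fixed so far. We also arrange that $G_k$ is closed under $c\mapsto(c-1/2)_+$, which adds only finitely many elements.

For a finite non-empty set~$Y_k$ of evaluations of~$Q(X_k)$, let $\Lambda_k=W_k\times Y_k$. Write $y_\lambda(b)=y(b(w))$ for $\lambda=(w,y)\in\Lambda_k$. Then
\[
E_k=\frac1{|\Lambda_k|}\sum_{\lambda\in\Lambda_k}y_\lambda\colon B_k\to A_k
\]
is a conditional expectation. By Lemma~\ref{lem:separate}, we may choose $Y_k$ so that $E_k(c)\ne0$ for all $c\in G_k\setminus\{0\}$. Let $\tau\colon A_k\to R$ be the normalised partial trace. It is faithful, so there is $0<\eps_k\le2^{-k}$ with
\begin{equation}\label{eq:lower}
\eps_k<\norm{\tau(E_k(c))}\qquad\text{for all }c\in G_k\setminus\{0\}.
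\end{equation}

For each $\lambda=(w,y)$, apply Lemma~\ref{lem:step} to $p_k(w)$ and~$y$, with a common large~$m$. Let $X_{k+1}$ be the product of the resulting manifolds. Evaluating at~$w$, applying the map from the lemma, and pulling back to~$X_{k+1}$ gives
\[
\psi_\lambda\colon C(W_k,Q(X_k))\to\Mat_m\otimes Q(X_{k+1}).
\]
Let $N_k=m|\Lambda_k|$ and $n_{k+1}=n_kN_k$. Form the block diagonal maps $\psi=\bigoplus_\lambda\psi_\lambda$ and $\chi=\bigoplus_\lambda1_m\otimes y_\lambda$. Let $W_{k+1}$ be a finite group of unitaries in~$\Mat_{N_k}$ that acts irreducibly, such as the group of signed permutation matrices. Define $\varphi_k,\chi_k\colon B_k\to B_{k+1}$ by
\[
\varphi_k(b)(w)=w\psi(b)w^*,\qquad\chi_k(b)(w)=w\chi(b)w^*\qquad\text{for }w\in W_{k+1}.
\]
Then $\varphi_k$ restricts to the standard embedding $A_k\to A_{k+1}$ and maps $Z_k$ into~$Z_{k+1}$. The range of~$\chi_k$ lies in the linear span of $Z_{k+1}R$. Each $p_{k+1}(w)$ is equivalent to $\bigoplus_\lambda\psi_\lambda(p_k)$. This is obstructed by the K\"unneth formula, since the summands come from different factors of~$X_{k+1}$.

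View $W_{k+1}$ also as a group of unitaries in~$A_{k+1}$, and let
\[
T_k(z)=\frac1{|W_{k+1}|}\sum_{w\in W_{k+1}}wzw^*.
\]
This makes sense in any algebra containing~$A_{k+1}$. On~$B_{k+1}$, it is the partial trace over the factor~$\Mat_{N_k}$. Thus $T_k$ fixes~$A_k$ and $T_k\chi_k=E_k$. By Lemma~\ref{lem:step}, applied to matrix entries, we may take~$m$ so large that
\begin{equation}\label{eq:close}
\norm{T_k(z^*z)}<\eps_k^2\qquad\text{for }z=\varphi_k(c)-\chi_k(c),\ c\in G_k.
\end{equation}
This completes the recursion. The Schwarz inequality and~\eqref{eq:close} give
\begin{equation}\label{eq:average}
\norm{T_k(\varphi_k(c))-E_k(c)}<\eps_k\qquad\text{for }c\in G_k.
\end{equation}
The function $T_k(\varphi_k(b))$ on~$W_{k+1}$ is constant, and its value is the mean of the function~$\varphi_k(b)$. So $E_{k+1}\varphi_k=E_{k+1}T_k\varphi_k$. Applying $E_{k+1}$ in~\eqref{eq:average} gives
\begin{equation}\label{eq:Cauchy}
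\norm{E_{k+1}(\varphi_k(c))-E_k(c)}<\eps_k\qquad\text{for }c\in G_k.
\end{equation}

\subsection{Properties of the limit}

Let $B=\varinjlim B_k$ and $A=\varinjlim A_k$. Then $A=U\otimes R$ for a UHF algebra~$U$. It is simple, so it embeds unitally into~$B$. If $R=\C$, then $B$ is an AH algebra. If $R=\mathcal O_2$, then $A\cong\mathcal O_2$ by the absorption theorem in~\cite{KP}. We omit the connecting maps from the notation. The union~$G$ of the images of the sets~$G_k$ is dense in~$B^+$.

\begin{proof}[Proof of Theorem~\ref{the:example}]
\emph{The expectation.} By \eqref{eq:average} and~\eqref{eq:Cauchy}, the sequences $T_k(c)$ and $E_k(c)$ have a common limit in~$A$ for each $c\in G$. All these maps are unital and completely positive. So $E(b)=\lim_kT_k(b)$ exists in norm for all $b\in B$ and defines a conditional expectation onto~$A$. By density, $E(b)=\lim_lE_l(b)$ for all $b\in B_k$.

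\emph{Uniqueness.} Let $\theta\colon B\to I(A)$ be a pseudo-expectation. Since it is a bimodule map, $T_k(\theta(b))=\theta(T_k(b))$ converges to~$E(b)$ in norm. Represent $I(A)$ faithfully and unitally on a Hilbert space~$\mathcal K$. Injectivity gives a unital completely positive projection $P\colon\mathbb B(\mathcal K)\to I(A)$. Let $T\colon I(A)\to\mathbb B(\mathcal K)$ be a pointwise weak$^*$ cluster point of the maps~$T_k$. Then $PT$ is unital, completely positive and fixes~$A$. So it is the identity map by rigidity of the injective envelope~\cite{Ham}. Hence $\theta(b)=PT(\theta(b))=E(b)$.

\emph{Faithfulness.} The maps~$\tau$ extend to an expectation $\tau\colon A\to R$. Let $\Phi=\tau E$. Each~$y_\lambda$ at stage~$l$ is a $^*$-homomorphism that maps $Z_l$ into~$\Mat_{n_l}$. So $\tau E_l$ is invariant under conjugation by unitaries in~$Z_l$. In the limit, $\Phi$ is invariant under conjugation by unitaries in any~$Z_k$. In particular, $\Phi T_k=\Phi$.

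The seminorm $\norm b_\Phi=\norm{\Phi(b^*b)}^{1/2}$ satisfies $\norm{bc}_\Phi\le\norm b\norm c_\Phi$. Its null space~$L$ is a closed left ideal. We have $LZ_k\subseteq L$ by invariance, and $LR\subseteq L$ because $\Phi$ is an $R$-bimodule map. Let $b\in L$ and $c\in G_k$. For $l\ge k$, we get $b\chi_l(c)\in L$. So \eqref{eq:close} and $\Phi T_l=\Phi$ imply
\[
\norm{bc}_\Phi\le\norm b\,\norm{c-\chi_l(c)}_\Phi\le\norm b\,\eps_l.
\]
Thus $bc\in L$, and $L$ is a two-sided ideal.

Suppose that $b\in L^+$ has norm one. Choose $c\in G$ with $\norm{b-c}<1/2$. Then $c'=(c-1/2)_+$ is a non-zero element of~$L$, and $\Phi(c')=0$. It comes from a non-zero element of some~$G_k$. By~\eqref{eq:average},
\[
\norm{\tau(E_k(c'))}=\norm{\Phi(E_k(c')-T_k(c'))}<\eps_k.
\]
This contradicts~\eqref{eq:lower}. So $L=0$ and $E$ is faithful. This proves~(1).

\emph{Intermediate algebras.} A non-zero ideal in an intermediate algebra contains some $b\ge0$ with $b\ne0$. Then it contains all $T_k(b)$ and hence $E(b)\in A\setminus\{0\}$. Since $A$ is simple, it contains~$1$. This proves~(2).

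\emph{The projection.} Let $p\in B$ be the image of~$p_1$. It is non-zero because $p_1$ is full in~$B_1$. Let $e_k\in\Mat_{n_k}\subseteq A$ be a rank-one projection. Any $a\in A^+\setminus\{0\}$ dominates some~$e_k$, since $A$ is either the UHF algebra~$U$ or simple and purely infinite. So $a\precsim p$ would imply $e_k\precsim p$. Subequivalence of projections in an inductive limit holds at a finite stage. Thus $e_l\precsim e_k\precsim p_l$ in~$B_l$ for some $l\ge k$. Then each $p_l(w)$ dominates the unit of~$Q(X_l)$, contrary to Lemma~\ref{lem:obstruction}.

So $A$ does not support the simple algebra~$B$. By Theorem~\ref{the:support}, the inclusion is not aperiodic. By (F3), $B$ is not purely infinite.
\end{proof}

\end{document}
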